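# On the vanishing electron-mass and quasi-neutral limits in non-uniform plasmas

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Navier–Stokes–Poisson system for electrons moving through ions of non-constant density. The data are ill-prepared, the Debye length tends to zero, and the electron mass may stay fixed or vanish at any rate. Plasma oscillations do not disperse in this regime. We show that phase mixing destroys them everywhere except on the plateaus of the ion density. For adiabatic exponents $\gamma>3$, global weak solutions converge to weak solutions of the anelastic Navier–Stokes system, and the electric field leaves no defect measure. For all $\gamma>3/2$ and generic periodic ion densities, we also prove convergence to smooth viscous or inviscid anelastic flows after an initial layer, under an explicit relation between the parameters.

## 1 Introduction

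In hydrodynamic models of plasma, the main obstacle to a singular limit is the fast oscillation of the electrons about the ions. Donatelli, Feireisl and Novotný [DFN] treated the vanishing electron-mass limit for uniform ions and fixed Debye length, in media where the waves escape to infinity. In this paper the ions are not uniform, the Debye length is small, and the waves do not escape.

### 1.1 Equations

Given the ion density $b=b(x)$, the electron density $n$, velocity $u$ and electric potential $\Phi$ satisfy
$$\partial_tn+\operatorname{div}(nu)=0,\qquad \lambda^2\Delta\Phi=n-b,\tag{1.1}$$
$$m\big(\partial_t(nu)+\operatorname{div}(nu\otimes u)\big)+\nabla p(n)=m\mu\operatorname{div}\mathbb S(\nabla u)+n\nabla\Phi-\frac m\tau nu.\tag{1.2}$$
Here $p(n)=n^\gamma$ with $\gamma>3/2$, and $\mathbb S(\nabla u)=\nabla u+\nabla^tu-\frac23\operatorname{div}u\,\mathbb I$. The parameters are the mass ratio $m\in(0,1]$, the Debye length $\lambda\in(0,1]$, the viscosity $\mu>0$, and a fixed relaxation time $\tau\in(0,\infty]$. The paper [DFN] concerns $\lambda=1$, constant $b$ and $m\to0$. We let $\lambda\to0$, with $m$ fixed or not.

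### 1.2 Ill-prepared initial data

The oscillations have period of order $\delta=\lambda\sqrt m$. The data are *ill-prepared* if these oscillations carry energy comparable to that of the slow flow.

For constant $b$, all waves have the same leading frequency and can be filtered out. This gives convergence as long as the limit is smooth; see Grenier [G1], Masmoudi [M], Wang and Jiang [WJ], and Ju, Li and Wang [JLW]. For global weak solutions, the closest result is that of Donatelli and Marcati [DM], with $b=m=1$ on $\mathbb R^3$. Their limit equation contains correctors and a microlocal defect measure of the electric field.

For non-constant $b$, the results known to us require prepared data; see Peng and Wang [PW]. The frequency now depends on position, and filtering fails. Formal expansions for problems with varying spectrum are discussed in [G2].

### 1.3 Spatial domain and ion density

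The domain $\Omega$ is $\mathbb T^3=\mathbb R^3/\mathbb Z^3$ or $\mathbb R^3$. The function $b$ is smooth and bounded together with all its derivatives, and $\inf b>0$. A *plateau* is a level set of $b$ of positive measure. There are at most countably many, and we denote their union by $M$. Note that $\nabla b=0$ a.e. on $M$.

### 1.4 Asymptotic limit

The expected limit is the anelastic system
$$\operatorname{div}(bU)=0,\qquad \partial_t(bU)+\operatorname{div}(bU\otimes U)+b\nabla\Pi=\mu\operatorname{div}\mathbb S(\nabla U)-\frac b\tau U.\tag{1.3}$$
There are two difficulties in reaching it.

The first is the lack of dispersion. The oscillations are governed by an operator of order zero, whose eigenfunctions turn out to be supported on the plateaus. The RAGE theorem, used in [DFN] to send energy to infinity in space, therefore sends it to infinity in *frequency*, where viscosity acts. In the physics of linear cold plasmas this phase mixing goes back to Dawson [Da] and Barston [Ba].

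The second is the electric stress, which is bounded only in $L^1$. A virial identity controls the field where electrons are present, but field energy could concentrate in regions depleted of electrons. We exclude this by a quantitative form of Earnshaw's theorem.

Sections 2 and 3 contain the definitions and the main results, and Section 4 the uniform bounds. Section 5 treats the oscillations and Section 6 the electric field. The proofs of the two theorems are completed in Sections 7 and 8.

## 2 Weak solutions

Let $h(n)=\frac\gamma{\gamma-1}n^{\gamma-1}$. The static density $N$ solves $\lambda^2\Delta h(N)=N-b$. A solution with $\inf b\le N\le\sup b$ exists by the method of sub- and supersolutions. The maximum principle, applied to the differentiated equations, bounds all its derivatives uniformly in $\lambda$. Hence
$$\|N-b\|_{C^k}\le C_k\lambda^2 .\tag{2.1}$$

Let $\mathcal G\subset L^2(\Omega;\mathbb R^3)$ be the space of gradients and $\mathbb Q$ the orthogonal projection onto it. Set
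$$f=n-N,\quad j=nu,\quad e=\frac\lambda{\sqrt m}\nabla(\Phi-h(N)),\quad P=\frac{p(n)-p(N)-p'(N)f}m\ge0 .$$
In these variables,
$$f=\delta\operatorname{div}e,\qquad \delta\,\partial_te=-\mathbb Qj,\tag{2.2}$$
$$\partial_tj+\operatorname{div}(j\otimes u)+\frac1m\big(\nabla(p(n)-p(N))-f\nabla h(N)\big)=\mu\operatorname{div}\mathbb S(\nabla u)+\frac{ne}\delta-\frac j\tau .\tag{2.3}$$
The Maxwell stress $\mathbb M(e)=e\otimes e-\frac12|e|^2\mathbb I$ satisfies $\operatorname{div}\mathbb M(e)=e\operatorname{div}e$. Thus (2.3) is equivalent to
$$\partial_tj+\operatorname{div}\big(j\otimes u-\mathbb M(e)\big)+\nabla P=\mu\operatorname{div}\mathbb S(\nabla u)-\frac j\tau+\frac N\delta\Big(e-\lambda^2\nabla(h'(N)\operatorname{div}e)\Big).\tag{2.4}$$

A *weak solution* is a triple $n\ge0$, $u\in L^2_{loc}([0,\infty);H^1)$, $e\in L^\infty(0,\infty;\mathcal G)$ with the following properties.

- The continuity equation holds in the renormalized sense.
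- Equations (2.2) and (2.3) hold in distributions, with the initial data attained weakly.
- For a.e. $t$, the energy $E=\int_\Omega\big(\frac12n|u|^2+\frac P{\gamma-1}+\frac12|e|^2\big)$ satisfies
$$E(t)+\int_0^t\!\!\int_\Omega\Big(\mu\,\mathbb S(\nabla u):\nabla u+\frac1\tau n|u|^2\Big)\le E(0).\tag{2.5}$$
- If $\gamma>3$, then $f\in L^{\gamma+1}((0,T)\times\Omega)$ for all $T$.

Such solutions are produced by the Lions–Feireisl method [L, FNP]; see [DM] for references on the Poisson coupling. The last property is the usual pressure estimate, and no uniformity is required in it. Our results apply to every weak solution.

The operator
$$\mathcal A=\mathbb Q\,b:\mathcal G\to\mathcal G$$
is self-adjoint, with $\inf b\le\mathcal A\le\sup b$. By elliptic regularity and duality, $\mathcal A^{\pm1}$ are bounded on $\mathbb QH^k$ for all $k\in\mathbb Z$. The weighted Helmholtz projection $\mathbb P_bu=u-\mathcal A^{-1}\mathbb Q(bu)$ is orthogonal in $L^2(b\,dx)$, and $\operatorname{div}(b\,\mathbb P_bu)=0$.

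## 3 Main results

We consider sequences of parameters and of weak solutions, and omit the index.

### 3.1 Asymptotic limit for positive viscosity

**Theorem 3.1.** *Let $\mu>0$ be fixed, let $\lambda\to0$, and let $m\in(0,1]$ vary arbitrarily. Assume that $E(0)$ is bounded. Then, along a subsequence, $j(0)\rightharpoonup bu_0$ with $u_0\in L^2$, and $u\rightharpoonup U$ in $L^2(0,T;H^1)$ for every $T$. The limit satisfies $U\in L^\infty(0,\infty;L^2)$ and $\operatorname{div}(bU)=0$. Moreover, for every compact $\mathcal K\subset\Omega$:*

*(i) $u\to U$ strongly in $L^2((0,T)\times(\mathcal K\setminus M))$.*

*(ii) If $\gamma>3$ and $\|f(0)\|_2\to0$, then*
$$P\to0\ \text{ in }L^1((0,T)\times\Omega),\qquad e\to0\ \text{ in }L^2((0,T)\times(\mathcal K\setminus M)),$$
*and $U$ is a global weak solution of (1.3) with $U(0)=\mathbb P_bu_0$.*

Equation (1.3) is tested with fields $\varphi\in C_c^\infty([0,T)\times\Omega)$ satisfying $\operatorname{div}(b\varphi)=0$.

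**Remark 3.1.** No compactness of the initial velocity or field is assumed. For $\gamma>3$, the condition on $f(0)$ is automatic if $m\to0$. If $b$ has no plateau, the convergence is strong even on the torus. For $b=m=1$ on $\mathbb R^3$, part (ii) shows that, under its hypotheses, the limit equation contains none of the additional terms of [DM].

### 3.2 Inviscid limit

**Theorem 3.2.** *Let $\Omega=\mathbb T^3$ and $\gamma>3/2$. Suppose that $b$ has no plateau and has finitely many critical values. Assume that*
$$\mu\to\mu_0\ge0,\qquad \frac\lambda{m\mu^2}\to0,\tag{3.1}$$
*and that at $t=0$*
$$\sqrt n\,u\to\sqrt b\,u_0\ \text{ and }\ e\to e_0\ \text{ in }L^2,\qquad P\to0\ \text{ in }L^1 .$$
*Let $(v,\Pi)$ be a smooth solution on $[0,T]$ of (1.3) with viscosity $\mu_0$ and $v(0)=\mathbb P_bu_0$. Then*
$$\operatorname*{ess\,sup}_{t_*<t<T}\int_\Omega\big(n|u-v|^2+P+|e|^2\big)\to0$$
*for any sequence of times $t_*$ with $t_*\,\mu^{1/3}\delta^{-2/3}\to\infty$.*

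Every Morse function $b>0$ is admissible. By (3.1), $\delta^{2/3}\mu^{-1/3}\to0$. Thus all the energy of the oscillations is lost in an initial layer, even when $\mu_0=0$.

**Remark 3.2.** We do not prove Theorem 3.1(ii) for $\gamma\le3$, and we do not treat boundaries. Condition (3.1) is not claimed to be sharp.

## 4 Uniform bounds

From (2.5),
$$\operatorname*{ess\,sup}_t\big(\|\sqrt nu\|_2^2+\|P\|_1+\|e\|_2^2\big)+\mu\int_0^\infty\|\nabla u\|_2^2\le C.\tag{4.1}$$
The quantity $mP$ is comparable to $\min(f^2,|f|^\gamma)$ if $\gamma\le2$, and to $f^2+|f|^\gamma$ if $\gamma\ge2$. In particular, $j$ is bounded in $L^\infty(L^2+L^{2\gamma/(\gamma+1)})\subset L^\infty H^{-3}$.

For $z\in H^1$ we have
$$\|z\|_{H^1}\le C\big(\|\sqrt nz\|_2+\|\nabla z\|_2\big).\tag{4.2}$$
On $\mathbb T^3$ this follows from the Poincaré–Sobolev inequality, since $\int n=\int b$ and $n$ is bounded in $L^{6/5}$. On $\mathbb R^3$ it follows from Sobolev's inequality, since $|\{n<N/2\}|\le C$.

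By (2.2),
$$\Big|\int_\Omega fg\Big|\le C\delta\|\nabla g\|_2 .\tag{4.3}$$
For fixed $\mu$, the velocity is therefore bounded in $L^2(0,T;H^1)$, and
$$j-bu\to0\quad\text{in }L^2(0,T;H^{-3}).\tag{4.4}$$

Below, $o(1)$ refers to the limit $\lambda\to0$ with all auxiliary parameters fixed. The viscosity is fixed in Sections 5–7.

## 5 Plasma oscillations

### 5.1 Abstract formulation

Write $u=\mathbb P_bu+w$, with $w=\mathcal A^{-1}\mathbb Q(bu)$ bounded in $L^2(0,T;H^1)$. On $\mathcal H=\mathcal G\times\mathcal G$, with squared norm $\int(b|w|^2+|e|^2)$, the operator
$$\mathcal L(w,e)=(e,-\mathcal Aw)$$
is skew-adjoint. It is also bounded in every $H^k$ norm.

Put $\tilde w=\mathcal A^{-1}\mathbb Qj$. Multiplying (2.4) by $\delta$ and using (2.1), (2.2) and (4.1), we get
$$\delta\,\partial_t\tilde w=e+r,\qquad \delta\,\partial_te=-\mathcal A\tilde w,\qquad r\to0,\ \ \tilde w-w\to0\ \text{ in }L^2(0,T;H^{-3}).\tag{5.1}$$
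In particular $w\rightharpoonup0$. For $Z=(w,e)$ and fixed $L$, Duhamel's formula gives
$$\sup_{0\le s\le L}\big\|Z(\cdot+\delta s)-\exp(s\mathcal L)Z\big\|_{L^2(0,T;H^{-3})}\to0.\tag{5.2}$$

### 5.2 The point spectrum

**Lemma 5.1.** *A field $g\in\mathcal G$ satisfies $\mathcal Ag=cg$ if and only if it vanishes a.e. outside $\{b=c\}$.*

*Proof.* Sufficiency is clear. Conversely, let $g=\nabla\chi$ satisfy $\operatorname{div}((b-c)\nabla\chi)=0$. Test this equation with $\chi\,\theta_\eta(b)$, where $\theta_\eta(b)=\min(1,(b-c)_+/\eta)$. The factor $(b-c)\theta_\eta'(b)$ is bounded and tends to zero pointwise as $\eta\to0$. Hence $\int(b-c)_+|g|^2=0$.

On $\mathbb R^3$, take $\chi\in L^6$ and insert a cut-off $\zeta(x/R)$. After $\eta\to0$, the resulting error is at most $C\|g\|_{L^2(|x|>R)}\|\chi\|_6$, which vanishes as $R\to\infty$.

The set $\{b<c\}$ is treated in the same way. ∎

Let $\mathcal G_p$ be the closed span of the eigenvectors of $\mathcal A$. Its elements vanish outside $M$. The point subspace of $\mathcal L$ is $\mathcal G_p\times\mathcal G_p$.

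### 5.3 Application of the RAGE theorem

**Proposition 5.2.** *If $g\in L^2$ is orthogonal to $\mathcal G_p$, then $\int_\Omega w\cdot g$ and $\int_\Omega e\cdot g$ tend to zero in $L^2(0,T)$.*

*Proof.* Both functions have the form $(Z,G)_{\mathcal H}$ with $G$ in the continuous subspace of $\mathcal L$. The RAGE theorem [CFKS, Theorem 5.8], applied to a rank-one operator, says that
$$\varrho(L):=\sup_{\|Y\|_{\mathcal H}\le1}\frac1L\int_0^L|(\exp(s\mathcal L)Y,G)|^2\,ds\to0\quad\text{as }L\to\infty.$$
We approximate $G$ by elements of $H^3$ and use (5.2), together with the bound on $Z$ in $L^2(0,T+1;\mathcal H)$. This gives
$$\int_{\delta L}^T|(Z,G)|^2dt\le\frac1L\int_0^L\!\!\int_0^T|(Z(t+\delta s),G)|^2\,dt\,ds\le C\varrho(L)+o(1).$$
The integral over $(0,\delta L)$ is $o(1)$ by the same approximation, because $(\tilde w,e)$ is bounded in $L^\infty H^{-3}$. Let $L\to\infty$. ∎

The proposition applies to any $g$ vanishing on $M$. By Lemma 5.1 it also applies to $b(1-\mathbb Q)g$ for any $g\in L^2$, and
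$$\int w\cdot b(1-\mathbb Q)g=\int(bw-\mathcal Aw)\cdot g.$$
Both $w$ and $bw-\mathcal Aw$ are bounded in $L^2(0,T;H^1)$. Rellich's theorem now yields
$$w\to0\ \text{ in }L^2((0,T)\times(\mathcal K\setminus M)),\qquad bw-\mathcal Aw\to0\ \text{ in }L^2((0,T)\times\mathcal K).\tag{5.3}$$

## 6 Compactness of the electric field

### 6.1 An inequality of Earnshaw type

The next lemma says that electrons cannot sit only where the field is small.

**Lemma 6.1.** *If $\psi\in H^2(\mathbb T^3)$ and $\Delta\psi\ge-a$ for a constant $a>0$, then*
$$\int(a+\Delta\psi)|\nabla\psi|^2\ge\frac a3\int|\nabla\psi|^2 .$$

Inequalities of this kind appear as Polyak–Łojasiewicz inequalities for Coulomb gradient flows; see Boufadène and Vialard [BV] and the work of Chodron de Courcel and Rosenzweig. We claim no priority for the lemma. Our proof combines minimization with the maximum principle, an idea of Eiderman, Nazarov and Volberg [ENV], and uses Weinberger's subharmonic function [W].

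*Proof.* By scaling, take $a=1$. For $\eta>0$, minimize
$$\mathcal J(\nu)=\int\Big(\nu-\frac13\Big)|\nabla\psi|^2+\eta\int(\nu-1)^2,\qquad \Delta\psi=\nu-1,$$
over all $\nu\in L^2$ with $\nu\ge0$ and $\int\nu=1$. The functional is coercive, since $\|\nabla\psi\|_2\le C\|\nu\|_{6/5}\le C\|\nu\|_2^{1/3}$. It is weakly lower semicontinuous, since $H^1\subset L^4$ compactly. So a minimizer exists.

Its Euler–Lagrange condition is, for some constant $\kappa$,
$$2\eta\nu=(\kappa-Q)_+,\qquad Q=|\nabla\psi|^2-2\Delta^{-1}\operatorname{div}(\nu\nabla\psi)+\tfrac23\psi .$$
In particular $\nu\le C(1+|\psi|+|\Delta^{-1}\operatorname{div}(\nu\nabla\psi)|)$. Starting from $\nu\nabla\psi\in L^{3/2}$, we obtain $\nu\in L^3$, and then $\nu\in L^q$ for all finite $q$. Hence $Q$ is continuous.

On the open set $O=\{Q>\kappa\}$ we have $\nu=0$ and $\Delta\psi=-1$. Therefore
$$\Delta Q=2|\nabla^2\psi|^2-\tfrac23\ge0\quad\text{in }O .$$
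Since $O\ne\mathbb T^3$, the maximum principle shows that $O$ is empty. Thus $Q+2\eta\nu\equiv\kappa$.

Put $J=\int\Delta\psi|\nabla\psi|^2$ and $F=\int|\nabla\psi|^2$. Multiplying the last identity by $\Delta\psi$ and integrating, we find
$$3J+\tfrac43F+2\eta\|\Delta\psi\|_2^2=0 .$$
Consequently
$$\min\mathcal J=J+\tfrac23F+\eta\|\Delta\psi\|_2^2=\tfrac29F+\tfrac\eta3\|\Delta\psi\|_2^2\ge0.$$
So $\mathcal J\ge0$ for every admissible $\nu$, and we let $\eta\to0$. ∎

### 6.2 A virial identity

For the rest of this section, assume the hypotheses of Theorem 3.1(ii). Then $\|f\|_2\le C\sqrt m$ and $\|f\|_\gamma\le C$, so $j=Nu+fu$ is bounded in $L^2L^2$. Put
$$\alpha=1-\frac3\gamma>0,\qquad \frac1q=\frac12-\frac1\gamma,\qquad S=\exp(\Delta/K^2),\qquad e^\sharp=(1-S)e,\qquad K\ge1.$$

**Proposition 6.2.** *We have $P\to0$ in $L^1((0,T)\times\Omega)$, and*
$$\limsup\int_0^T\|e^\sharp\|_2^2\le CK^{-\alpha},$$
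*with $C$ independent of $K$.*

We first prove this with the weight $n$. Let $R=1-(1-S)^2$, a smoothing operator. Let $\mathcal T=(1-S)^2\nabla^2\Delta^{-1}$, a Fourier multiplier with smooth symbol of order zero. The field $Y=\delta(1-S)^2e$ satisfies
$$\nabla Y=\mathcal Tf,\qquad \operatorname{div}Y=f-Rf,\qquad \partial_tY=-\mathcal Tj .$$
Since $f\in L^{\gamma+1}$, it is an admissible test function in (2.3), by density. We obtain
$$\iint\Big(ne\cdot(1-S)^2e+\frac{(p(n)-p(N))f}m\Big)=I_1+I_2+I_3+I_4,\tag{6.1}$$
where
$$I_1=\Big[\int j\cdot Y\Big]_0^T+\iint\Big(\frac{j\cdot Y}\tau+\frac{(p(n)-p(N))Rf-f\nabla h(N)\cdot Y}m\Big),$$
$$I_2=\frac{4\mu}3\iint(f-Rf)\operatorname{div}u,\qquad I_3=\iint j\cdot\mathcal T(Nu),\qquad I_4=\iint j\cdot\big(\mathcal T(fu)-(\mathcal Tf)u\big).$$

1. We have $\|Y\|_2\le C\delta$ and $\|\nabla Y\|_\gamma\le C$, so $\|Y\|_\infty=o(1)$. Also $\|Rf\|_{L^2\cap L^\infty}\le C_K\delta$ and $|p(n)-p(N)|\le C|f|+mP$. Since $\delta/\sqrt m=\lambda$, this gives $I_1=o(1)$.

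2. We treat $I_2$ as in Lions' compactness argument [L]. The function $\mathsf H=n\log(n/N)-n+N$ satisfies $0\le\mathsf H\le Cf^2$ and
$$\partial_t\mathsf H+\operatorname{div}(\mathsf Hu)=-f\operatorname{div}u-fu\cdot\nabla\log N .$$
By (4.3), $I_2\le C\|f(0)\|_2^2+C_K\delta=o(1)$.

3. Since $\|\mathcal Tz\|_2\le CK^{-1}\|\nabla z\|_2$, we have $|I_3|\le C/K$.

4. In the commutator in $I_4$, split $u=u'+u''$ with $u'=\exp(\Delta/L^2)u$. The commutator of $\mathcal T$ with $u'$ has order $-1$ and acts on $f=\delta\operatorname{div}e$, so it contributes at most $C_{K,L}\delta$. The commutator with $u''$ is bounded in $L^2$ by
$$C\|u''\|_q\|f\|_\gamma\le CL^{-\alpha}\|u\|_{H^1}.$$
As $L$ is arbitrary, $I_4=o(1)$.

On the left of (6.1), the bound $\|[S,N]\|_{L^2\to L^2}\le C/K$ gives
$$\int Ne\cdot(1-S)^2e=\int N|e^\sharp|^2+O(1/K).$$
Moreover,
$$\int f\big(e\cdot(1-S)^2e-|e^\sharp|^2\big)=\int f\big(e\cdot S^2e-|Se|^2\big)=O_K(\delta),$$
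by (4.3) and the identity $fe=\delta\operatorname{div}\mathbb M(e)$. Finally, $(p(n)-p(N))f\ge c\,mP$. We conclude that
$$\limsup\iint\big(n|e^\sharp|^2+cP\big)\le C/K .\tag{6.2}$$
Since $K$ is arbitrary, $P\to0$ in $L^1$.

### 6.3 Removal of the weight

Fix a time. Let $\psi=\Delta^{-1}(1-S)f$, so that $\nabla\psi=\delta e^\sharp$. Uniformly in time,
$$\|\psi\|_{W^{2,\gamma}}\le C,\qquad\|\nabla\psi\|_2\le C\delta,\qquad\|\psi\|_2\le C\delta/K,\qquad\|\psi\|_q\le C\delta K^{-\alpha}.$$
Since $\gamma>3$, it follows that $\|\psi\|_{C^1}=o(1)$. Also $n=b+\Delta\psi+o(1)$ in $L^\infty$.

Choose a cut-off $0\le\chi\le1$, supported in a ball of radius $\ell<1/4$, with $\int\chi^2\le\frac98\int\chi^3$. For $y\in\Omega$, put $\chi_y=\chi(\cdot-y)$ and $\psi_y=\chi_y\psi$. We may regard $\psi_y$ as a function on $\mathbb T^3$, and
$$\Delta\psi_y=\chi_y\Delta\psi+o(1)\ge-\big(b(y)+C\ell+o(1)\big).$$
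Lemma 6.1 gives
$$\int\Delta\psi_y|\nabla\psi_y|^2\ge-\frac23\big(b(y)+C\ell+o(1)\big)\int|\nabla\psi_y|^2 .$$

Integrate this inequality in $y$. The terms containing derivatives of $\chi$ are bounded by
$$C_\ell\int(1+|\Delta\psi|)\big(|\psi||\nabla\psi|+\psi^2\big)+o(1)\delta^2\le\delta^2\big(C_\ell K^{-\alpha}+o(1)\big).$$
Dividing by $\int\chi^3$, we obtain
$$\int\Delta\psi|\nabla\psi|^2\ge-\frac34\int(b+C\ell)|\nabla\psi|^2-\delta^2\big(C_\ell K^{-\alpha}+o(1)\big).$$
For $\ell$ small, depending only on $b$, this becomes
$$\int n|e^\sharp|^2\ge\frac15\int b|e^\sharp|^2-CK^{-\alpha}-o(1).$$
Together with (6.2), this proves Proposition 6.2. ∎

Propositions 5.2 and 6.2, with Rellich's theorem applied to $Se$, give
$$e\to0\quad\text{in }L^2((0,T)\times(\mathcal K\setminus M)).\tag{6.3}$$

## 7 Compactness of the solenoidal part – proof of Theorem 3.1

Let $\operatorname{div}(b\varphi)=0$ and $\varphi_\lambda=b\varphi/N$. Since $\operatorname{div}(N\varphi_\lambda)=0$, the singular term in (2.4) vanishes when tested with $\varphi_\lambda$.

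Take first $\varphi=\mathbb P_bg$ with $g\in C_c^\infty(\Omega)$. Then $\int j\cdot\varphi_\lambda$ is bounded in $H^1(0,T)$. By (4.3), it differs from $\int b\,\mathbb P_bu\cdot g$ by $o(1)$ in $L^2(0,T)$. Since $\mathbb P_bu$ is bounded in $L^2(0,T;H^1)$ and $w\rightharpoonup0$, along a subsequence
$$u\rightharpoonup U,\qquad \mathbb P_bu\to U\quad\text{in }L^2((0,T)\times\mathcal K).\tag{7.1}$$
With (5.3), this proves (i).

For smooth $g$ we have $|\int j\cdot g|^2\le C\int n|g|^2$, and the last integral tends to $\int b|g|^2$ uniformly in time. This gives $U\in L^\infty L^2$ and $u_0\in L^2$.

For (ii), test (2.4) with $\varphi_\lambda$, where now $\varphi\in C_c^\infty([0,T)\times\Omega)$. The linear terms converge, and $P\to0$. Next,
$$\iint fu\otimes u:\nabla\varphi\to0.$$
Indeed, $f=\operatorname{div}(\delta e)$, where $\delta e$ tends to zero in $L^\infty L^2$ and is bounded in $L^\infty L^6$, while $u\otimes u$ is bounded in $L^1W^{1,3/2}$. In view of (7.1) and $w\rightharpoonup0$, it remains to prove that
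$$\iint\Big(bw\otimes w-e\otimes e+\frac12|e|^2\mathbb I\Big):\nabla\varphi\to0.\tag{7.2}$$

The last term tends to zero by (6.3), because $\operatorname{div}\varphi=-\varphi\cdot\nabla b/b$ vanishes a.e. on $M$. For the other two we follow the local method of Lions and Masmoudi [LM]. By (5.1),
$$\delta\,\partial_t(S\tilde w\otimes Se)=Se\otimes Se-S\tilde w\otimes S\mathcal A\tilde w+Sr\otimes Se .$$
Test with $\nabla\varphi$, let $\lambda\to0$, and then let $K\to\infty$. Proposition 6.2 and the $H^1$ bound on $w$ allow us to remove $S$. We get
$$\iint(e\otimes e-w\otimes\mathcal Aw):\nabla\varphi\to0.$$
By (5.3), $\mathcal Aw$ may be replaced by $bw$. This proves (7.2) and Theorem 3.1. ∎

## 8 Zero viscosity limit – proof of Theorem 3.2

As in [DFN], we insert an oscillating corrector into a relative energy inequality. Here the corrector must follow the waves up to the frequency at which they are dissipated.

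### 8.1 Relative energy

Let $V$ be a vector field and $F$ a gradient field, both smooth in $x$, and continuous and piecewise smooth in $t$. Put $\hat u=u-V$, $\hat e=e-F$ and
$$X=\int\Big(\frac12n|\hat u|^2+\frac P{\gamma-1}+\frac12|\hat e|^2\Big).$$
Following [FJN], we combine (2.5) with three identities: (2.4) tested with $V$, the continuity equation tested with $|V|^2/2$, and (2.2) tested with $F$. We also use
$$\frac{j\cdot F}\delta=\frac{n\hat u\cdot F}\delta+\frac{NV\cdot F}\delta+(V\cdot F)\operatorname{div}e,$$
$$\int\big(\mathbb M(e):\nabla V+(V\cdot F)\operatorname{div}e\big)=\int\big(\mathbb M(\hat e):\nabla V-(\hat e\cdot V)\operatorname{div}F\big).$$
The result is
$$\begin{aligned}X(t)+\mu\int_0^t\|\nabla\hat u\|_2^2\le{}&X(0)+C\int_0^t\|\nabla V\|_\infty X\\&-\int_0^t\!\!\int\Big(n\hat u\cdot R_1+(n-b)\hat u\cdot G+\hat e\cdot R_2+\frac{h'(N)f}m\operatorname{div}(NV)\Big),\end{aligned}\tag{8.1}$$
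where
$$G=\frac\mu b\operatorname{div}\mathbb S(\nabla V),\qquad R_1=\partial_tV+V\cdot\nabla V+\frac V\tau-\frac F\delta-G,\qquad R_2=\mathbb Q\Big(\partial_tF+\frac{NV}\delta+V\operatorname{div}F\Big).$$

### 8.2 Long-time behaviour of the oscillatory component

Put $\omega=\sqrt b$. The hypotheses on $b$ imply that $\nabla\omega\neq0$ a.e.

**Lemma 8.1.** *For every $Z_0\in\mathcal H$ and $\eta>0$ there is $a\in C_c^\infty(\{\nabla b\ne0\};\mathbb C)$ such that $W_0=s^{-1}a\exp(is\omega)$ satisfies*
$$\limsup_{s\to\infty}\big\|\exp(s\mathcal L)Z_0-\operatorname{Re}(\nabla W_0,\nabla\partial_sW_0)\big\|_{\mathcal H}<\eta .$$

We use two standard results.

- **Mourre's theorem** [Mo; CFKS, Chapter 4]. Let $\Lambda$ and $A$ be self-adjoint, with $\Lambda$, $[\Lambda,A]$ and $[[\Lambda,A],A]$ bounded. Suppose that on an open interval $I$, for some $c>0$,
$$1_I(\Lambda)\,i[A,\Lambda]\,1_I(\Lambda)\ge c\,1_I(\Lambda)+\text{a compact operator}.$$
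Then $\langle A\rangle^{-1}$ is $\Lambda$-smooth, in the sense of Kato, on every compact subinterval of $I$ free of eigenvalues.

- **The Kato–Lavine theorem** [RS, Theorem XIII.31]. Let $\Lambda-\Lambda_0=\Gamma^*B_0\Gamma$, where $B_0$ is bounded and $\Gamma$ is smooth for both operators on an interval $I$. Then $\exp(-is\Lambda_0)\exp(is\Lambda)1_I(\Lambda)$ converges strongly as $s\to\infty$.

Mourre theory for operators of order zero was used for internal waves by Colin de Verdière and Saint-Raymond [CS].

*Proof of Lemma 8.1.* Let $D=-i\nabla$. The map $\mathcal U=\nabla|D|^{-1}$ is unitary from mean-zero functions onto $\mathcal G$. Put $B=\mathcal U^*\mathcal A\,\mathcal U$, and extend it to the constants as multiplication by $\min b$. We have
$$-\operatorname{div}(b\nabla\cdot)=\tfrac12\big(b|D|^2+|D|^2b+(\Delta b)\big).$$
Therefore, up to a smoothing operator,
$$B-b=\tfrac12|D|^{-1}\big([[b,|D|],|D|]+(\Delta b)\big)|D|^{-1},$$
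which has order $-2$. Let $\Lambda=\sqrt B$. By the resolvent identity and Cauchy's formula, $\Lambda-\omega$ also maps $H^k$ into $H^{k+2}$ for all $k$.

Let $A=\frac12(\nabla\omega\cdot D+D\cdot\nabla\omega)$. The first two commutators of $A$ with $\Lambda$ are bounded, and $i[A,\Lambda]-|\nabla\omega|^2$ is compact. So is $\phi(\Lambda)-\phi(\omega)$ for every continuous $\phi$. Hence Mourre's estimate holds for both $\Lambda$ and $\omega$ away from the critical values of $\omega$. By Lemma 5.1 there are no eigenvalues there.

Since $\langle A\rangle\langle D\rangle^{-1}$ is bounded, the Kato–Lavine theorem applies with $\Gamma=\langle D\rangle^{-1}$. The finitely many critical values carry no spectral mass of a mean-zero function, again by Lemma 5.1. Thus for each mean-zero $z$ there is $g\in L^2$ with
$$\|\exp(is\Lambda)z-g\exp(is\omega)\|_2\to0 .$$

For a suitable complex $z$,
$$\exp(s\mathcal L)Z_0=\operatorname{Re}\big(\mathcal U\exp(is\Lambda)z,\ i\,\mathcal U\Lambda\exp(is\Lambda)z\big).$$
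As $s\to\infty$, the factor $\Lambda$ may be replaced by $\omega$, because $\Lambda-\omega$ is compact and $g\exp(is\omega)\rightharpoonup0$. Approximate $g$ in $L^2$ by $g_1\in C_c^\infty(\{\nabla b\neq0\})$. Then
$$\mathcal U\big(g_1\exp(is\omega)\big)=i\frac{\nabla\omega}{|\nabla\omega|}g_1\exp(is\omega)+O(1/s),$$
and the same holds with $\omega g_1$ in place of $g_1$. The lemma follows with $a=g_1/|\nabla\omega|$. ∎

### 8.3 The corrector

Set $\sigma=\mu\delta$ and $s_*=\sigma^{-1/3}$. Then $s_*\to\infty$, and (3.1) gives
$$\delta s_*^2\le\lambda s_*^2=\Big(\frac\lambda{m\mu^2}\Big)^{1/3}\to0.\tag{8.2}$$

Fix $\eta>0$, and apply Lemma 8.1 to $Z_0=(u_0-\mathbb P_bu_0,e_0)$. For $s\ge1$ define
$$\kappa=\frac{2|\nabla\omega|^2}{9b},\quad \beta=\frac as\exp(-\kappa\sigma s^3),\quad W=\beta\exp(is\omega),\quad \Xi=\partial_sW-\frac{4\sigma}{3b}\Delta W .$$
Note that $\kappa\ge c>0$ on $\operatorname{supp}a$. The choice of $\kappa$ cancels the terms $\pm6i\omega\kappa\sigma s^2\beta$ in $\partial_s\Xi+bW$. What remains is
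$$\partial_s\Xi+bW=\Big(-\frac{2i\omega\beta}s+O(s^{-3})\Big)\exp(is\omega).$$
The $O(s^{-3})$ bound is uniform in $\sigma$ and holds also for $x$-derivatives of the remainder. Taking the gradient, the leading term is $2\omega W\nabla\omega=W\nabla b$. Therefore
$$\|\partial_s\nabla\Xi+b\nabla W\|_\infty=\|\nabla(\partial_s\Xi+bW)-W\nabla b\|_\infty\le C_as^{-2}.\tag{8.3}$$

Choose $s_0\ge1$ so large that $C_a/s_0\le\eta$ and the norm in Lemma 8.1 is less than $\eta$ at $s=s_0$. Define
$$(\mathsf w,\mathsf e)(s)=\begin{cases}\operatorname{Re}(\nabla W,\nabla\Xi)(s),&s\ge s_0,\\ \exp((s-s_0)\mathcal L)\operatorname{Re}(\nabla W,\nabla\Xi)(s_0),&0\le s\le s_0.\end{cases}$$
By unitarity, $\limsup\|(\mathsf w,\mathsf e)(0)-Z_0\|_{\mathcal H}\le\eta$. With constants depending on $\eta$ and $k$,
$$\|\nabla^k(\mathsf w,\mathsf e)(s)\|_\infty\le C(1+s)^k\exp(-c\sigma s^3),\qquad \int_0^T\|\nabla^k(\mathsf w,\mathsf e)(t/\delta)\|_\infty\,dt\le C\delta s_*^{k+1}.\tag{8.4}$$

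### 8.4 Asymptotic limit

In (8.1) take
$$V=\frac bNv+\mathsf w(t/\delta),\qquad F=\mathsf e(t/\delta)-\delta\nabla\Pi .$$
The assumptions on the data give $\limsup X(0)\le C\eta^2$. By (8.2) and (8.4),
$$\int_0^T\|\nabla V\|_\infty\le C+o(1).$$
In both bounds $C$ is independent of $\eta$. We now estimate the four remainders in (8.1).

1. The terms of $R_1$ involving only $v$ and $\Pi$ are $O(\lambda^2+|\mu-\mu_0|)$. The transport and friction terms involving $\mathsf w$ are $O(\delta s_*^2)$ in $L^1L^\infty$. The remaining part is
$$\delta^{-1}(\partial_s\mathsf w-\mathsf e)-\mu b^{-1}\operatorname{div}\mathbb S(\nabla\mathsf w).$$
It is bounded for $t\le\delta s_0$. For $t\ge\delta s_0$ it equals $\frac{4\mu}3\operatorname{Re}\Delta W\,\nabla(1/b)$, whose $L^1L^\infty$ norm is $O(\sigma s_*^2)=O(1/s_*)$. Hence $R_1\to0$ in $L^1L^\infty$, and
$$\Big|\int n\hat u\cdot R_1\Big|\le C\|R_1\|_\infty\sqrt X.$$

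2. Put $\zeta=\delta\|G\|_{W^{1,\infty}}+\lambda^2\|G\|_\infty$. By (2.1), (4.2) and (4.3),
$$\Big|\int(n-b)\hat u\cdot G\Big|\le C\zeta\|\hat u\|_{H^1}\le\mu\|\nabla\hat u\|_2^2+C\frac{\zeta^2}\mu+C\zeta\sqrt X .$$
From (8.4) and $\sigma s_*^3=1$,
$$\int_0^T\frac{\zeta^2}\mu\le C\big(\mu\delta^2+\mu\lambda^4+\delta^2s_*^4+\lambda^4s_*^2\big)\to0 .$$

3. In $R_2$ we have $\mathbb Q(bv)=0$. The term $\delta^{-1}\mathbb Q(\partial_s\mathsf e+b\mathsf w)$ vanishes for $s\le s_0$, and by (8.3) its $L^1L^2$ norm is at most $\eta$. The other terms are $O(\lambda^2s_*+\delta s_*^2+\delta)$ in $L^1L^2$. Hence $\limsup\|R_2\|_{L^1L^2}\le\eta$.

4. We have $\operatorname{div}(NV)=\operatorname{div}(N\mathsf w)$ and $\|f\|_1\le C(\sqrt{mX}+mX)$. The last remainder is therefore at most
$$C\|\mathsf w\|_{C^1}\big(\sqrt{X/m}+X\big).$$
By (8.2) and (8.4), $m^{-1/2}\int_0^T\|\mathsf w\|_{C^1}\,dt\le C\lambda s_*^2\to0$.

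Gronwall's lemma now gives
$$\limsup\ \operatorname*{ess\,sup}_{0<t<T}X(t)\le C\eta^2,$$
with $C$ independent of $\eta$.

Since $\delta s_*=\delta^{2/3}\mu^{-1/3}$, estimate (8.4) shows that the corrector tends to zero uniformly for $t\ge t_*$. Thus $V\to v$ and $F\to0$ uniformly there. Letting $\eta\to0$ completes the proof of Theorem 3.2. ∎
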